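\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Emp}[Thm]{}
\numberwithin{equation}{section}
\newcommand{\La}{\Lambda}
\newcommand{\Dt}{\Delta}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\TR}{\mathcal{T}\!r}
\newcommand{\tl}{\tau^{\mathrm{lin}}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\pur}{\operatorname{pur}}
\newcommand{\ev}{\operatorname{ev}}

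\begin{document}

\title{Local terms for non-characteristic intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a local term of the Lefschetz--Verdier trace formula equals the naive local term times the intersection multiplicity, provided that no non-zero covector in the singular support of the sheaf is fixed. The fixed locus may be non-reduced, singular and of any dimension, and the sheaf may be wildly ramified. The classical formula for local systems and, on smooth varieties, Varshavsky's formula for transversal intersections are the two extreme cases. The result extends to correspondences which need not be quasi-finite. With no assumption on the sheaf, we show that the trace class localizes on the fixed covectors of the singular support.
\end{abstract}
\maketitle

\section*{Introduction}

Let $X$ be a smooth variety over an algebraically closed field of characteristic $p>0$, let $f$ be an endomorphism of $X$, and let $\F$ be a constructible complex with a morphism $u:f^*\F\to\F$. The Lefschetz--Verdier formalism attaches a local term $LT_\beta(u)$ to every proper connected component $\beta$ of $\Fix(f)$, but does not say how to compute it. The simplest possible answer is
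\begin{equation}\label{Eq:intro}
LT_\beta(u)=\Tr(u_x)\cdot(\Gamma_f\cdot\Dt)_\beta\qquad\text{for every }x\in\beta,
\end{equation}
where the last factor is the contribution of $\beta$ to the intersection number of the graph with the diagonal.

This formula is false in general, but it is known in two opposite situations. If $\F$ is locally constant, it holds for every $f$ (compare \cite{Il,Pi}). If the graph is transversal to the diagonal, it holds for every $\F$. The second statement is Varshavsky's answer \cite[Cor.~4.11]{Va2} to a question of Deligne. It grew out of the work on contracting correspondences in \cite{Pi,Fu,Va1}.

Both assumptions can be expressed in the cotangent bundle. The first says that the singular support $SS(\F)$ of Beilinson \cite{Be} lies in the zero section. The second says the same of the set of covectors fixed by $f$. We show that it is enough to ask this of the intersection of the two sets: \emph{formula \eqref{Eq:intro} holds as soon as $f$ fixes no non-zero covector of $SS(\F)$} (Corollary~\ref{C:main}). In particular, $x\mapsto\Tr(u_x)$ is then constant on $\beta$, although $\F|_\beta$ need not be locally constant.

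Our main result, Theorem~\ref{T:main}, treats correspondences $C\to X\times X$ with $C$ smooth of any dimension, and gives an equality of Borel--Moore classes on the fixed locus. We apply it to automorphisms of order divisible by $p$, to Frobenius twists of correspondences which are not quasi-finite, and to equivariant sheaves. We also obtain a product formula for fixed point indices in fibrations with singular fibers.

When $SS(\F)$ does contain non-zero fixed covectors, we do not obtain a closed formula. We show instead that these covectors account for the whole failure of \eqref{Eq:intro}. The trace class lifts to a class supported on the fixed part of $SS(\F)$ and the zero section (Theorem~\ref{T:loc}). Moreover, the error in \eqref{Eq:intro} does not change if $\F$ is modified by a complex with no such covectors (Corollary~\ref{C:defect}).

The microlocal study of fixed point formulas comes from the real analytic theory; see Kashiwara--Schapira \cite[Ch.~IX]{KS}, Matsui--Takeuchi \cite{MT}, Ike \cite{Ik} and Ike--Matsui--Takeuchi \cite{IMT}. Theorem~\ref{T:loc} is an \'etale counterpart of the Lefschetz classes and cycles constructed there. For automorphisms of finite order over $\mathbb{C}$, the constancy of $\Tr(u_x)$ is related to \cite[Thm.~25.8]{ABV}. In characteristic $p$, the microlocal class of the identity correspondence was recently studied by Saito, Xiong and Yang \cite{SXY}, and we use their support estimate (Theorem~\ref{T:SXY}) in an essential way.

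The proof has two parts. First we write the trace class as a composition of two morphisms, specialize to a normal bundle, and take the Fourier transform. By our assumption, the second morphism then factors uniquely through the restriction to the zero section. This ``divides'' the trace class by the intersection class, and the quotient is a locally constant function $\tau$ on the fixed locus. The function $\tau$ is well defined even when the intersection class vanishes.

Next we compute $\tau$ at a point. The intersection multiplicity is lost when $f$ is replaced by its differential, but we show that $\tau$ is preserved. In the linear situation we borrow the idea of \cite{Va2}: by a theorem of Verdier \cite{Ve} the sheaf is monodromic, so the diagonal can be rotated to a coordinate subspace. The fixed locus jumps during this rotation, so the constancy theorem \cite[Prop.~2.5]{Va2} does not apply. The function $\tau$ nevertheless stays constant.

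Section 1 contains the definitions. In Section 2 we carry out the division on a vector bundle, and in Section 3 we compute the quotient for linear correspondences. The main results are stated in Section 4, applied in Section 5, and proved in Sections 6 and 7.

\section*{Notation}

Schemes are separated and of finite type over an algebraically closed field $k$ of characteristic $p>0$. Smooth schemes are equidimensional, and points are closed. We fix a finite local commutative ring $\La$ of residue characteristic $\ell\ne p$, with a non-trivial character $\psi:\mathbb{F}_p\to\La^\times$. Other coefficients are discussed in \ref{E:rem}(c).

We write $D(Y)$ for $D^b_{ctf}(Y,\La)$, $K_Y$ for the dualizing complex, $\DD$ for Verdier duality, and $\tw{m}$ for $(m)[2m]$. We set $H_{2d}(Y):=H^0(Y,K_Y\tw{-d})$. All functors are derived. A complex on a closed subscheme is identified with its extension by zero.

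Let $Y$ be a smooth closed subscheme of codimension $e$ in a smooth scheme $M$. We denote by $\theta_Y:\La_Y\to\La_M\tw{e}$ its cycle class, and by $\rho_Y:\La_M\to\La_Y$ the restriction map, as well as its twists and shifts.

For a morphism $g:Y\to X$ of smooth schemes, we set $g^\natural:=g^!\tw{\dim X-\dim Y}$. Since $g^\natural\La_X=\La_Y$, there is a canonical morphism of functors $\pur_g:g^*\to g^\natural$.

\section{Trace maps and intersection data}

\begin{Emp}\label{E:corr}
{\bf Correspondences.}
(a) In this paper a \emph{correspondence} is a morphism $c=(c_l,c_r):C\to X\times X$, where $X$ and $C$ are smooth of dimensions $n$ and $n+d$. We set $\Fix(c):=c^{-1}(\Dt)$. The class of the diagonal pulls back to the \emph{intersection class}
\[
[C\cdot\Dt]\in H^{2n}_{\Fix(c)}(C,\La(n))=H_{2d}(\Fix(c)).
\]

(b) Let $\F\in D(X)$. A \emph{$c$-morphism} is a morphism $u:c_l^*\F\to c_r^\natural\F$. Recall \cite[\S3]{Il} that there is an isomorphism
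\begin{equation}\label{Eq:hom}
\Hom(c_l^*\F_1,c_r^\natural\F_2)\simeq H^0\bigl(C,c^!(\DD\F_1\boxtimes\F_2)\tw{-d}\bigr),
\end{equation}
functorial in $\F_1$ and $\F_2$. Applying to $u$ the evaluation map $\ev:\DD\F\boxtimes\F\to\Dt_*K_X$, we get the \emph{trace class}
\[
\TR_c(u)\in H^0(C,c^!\Dt_*K_X\tw{-d})=H_{2d}(\Fix(c)).
\]
For $d=0$ this is the class of \cite[1.2.2]{Va1}, and its degree on a proper connected component $\beta$ is the local term $LT_\beta(u)$. For general $d$, compare \cite{FYZ}.
\end{Emp}

\begin{Emp}\label{E:datum}
{\bf Intersection data.}
(a) An \emph{intersection datum} consists of a smooth scheme $M$, smooth closed subschemes $Y_1,Y_2\subseteq M$, and morphisms
\[
\La_{Y_1}\overset{a}{\longrightarrow}\HH\overset{b}{\longrightarrow}\La_{Y_2}\tw{e}
\]
in $D(M)$, where $e$ is the codimension of $Y_1$.

(b) To $(c,\F,u)$ we attach the following datum. We take $M:=C\times X\times X$, let $Y_1\simeq C$ be the graph of $c$, and set $Y_2:=C\times\Dt$. Thus $e=2n$ and $Y_1\cap Y_2=\Fix(c)$. We set
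\[
\HH:=\La_C\boxtimes\DD\F\boxtimes\F\tw{n}.
\]
The $!$-restriction of $\HH$ to $Y_1$ is $c^!(\DD\F\boxtimes\F)\tw{-d}$, so $u$ defines $a$ by \eqref{Eq:hom}. The morphism $b$ is the pullback of $\ev$.

(c) For this datum we have
\[
\Hom(\La_{Y_1},\La_{Y_2}\tw{e})=H^{2e}_{\Fix(c)}(Y_2,\La(e))=H_{2d}(\Fix(c)).
\]
By construction, $b\circ a=\TR_c(u)$. We also have $\rho_{Y_2}\circ\theta_{Y_1}=[C\cdot\Dt]$, because both sides are the cup product of the classes of $Y_1$ and $Y_2$ in $M$.
\end{Emp}

\begin{Emp}\label{E:ss}
{\bf Singular support.}
Let $SS(\F)\subseteq T^*X$ be the singular support of $\F$, and let $SS(\F)_x$ be its fiber at $x$. A morphism $g:Y\to X$ of smooth schemes is \emph{non-characteristic} for $\F$ at $y\in Y$ if the transpose $(d_yg)^\vee$ kills no non-zero element of $SS(\F)_{g(y)}$. This condition is open in $y$, and it holds if $g$ is smooth. We use the following facts.

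(a) Singular support commutes with smooth pullback. If $g$ is proper, then $SS(g_*\La_Y)_x$ lies in the union of the kernels of $(d_yg)^\vee$ over $y\in g^{-1}(x)$ (see \cite{Be}). In particular, $SS(\La_Y)\subseteq T^*_YX$ for a smooth closed subscheme $Y$.

(b) We have $SS(\F_1\boxtimes\F_2)\subseteq SS(\F_1)\times SS(\F_2)$ (see \cite{Sa2} or \cite{SXY}).

(c) If $g$ is non-characteristic for $\F$ at $y$, then $\pur_g:g^*\F\to g^\natural\F$ is an isomorphism near $y$ (see \cite[Prop.~8.13]{Sa1}).
\end{Emp}

\begin{Emp}\label{E:naive}
{\bf Naive local terms.}
Let $y\in\Fix(c)$ and $x:=c_l(y)=c_r(y)$. Assume that $c_r$ is non-characteristic for $\F$ at $y$. By \ref{E:ss}(c), near $y$ we can write $u=\pur_{c_r}\circ u^\flat$ for a unique $u^\flat:c_l^*\F\to c_r^*\F$. We denote by $u_y:\F_x\to\F_x$ the stalk of $u^\flat$ at $y$, and call $\Tr(u_y)$ the \emph{naive local term}.

For the graph $c=(f,\Id_X)$ of an endomorphism, the assumption is automatic, and $u_x$ is the stalk of $u:f^*\F\to\F$.
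\end{Emp}

\section{Division by the class of the zero section}

\begin{Emp}\label{E:fourier}
{\bf Fourier transform} (see \cite[1.2]{La}).
Let $\pi:E\to B$ be a vector bundle of rank $e$, and let $z$ and $z^\vee$ be the zero sections of $E$ and $E^\vee$. For $A\in D(E)$, let
\[
\widehat A:=\pr_{2!}(\pr_1^*A\otimes\mathcal{L}_\psi)\in D(E^\vee)
\]
be its Fourier transform. We denote by $\sigma(A)\subseteq E^\vee$ the closure of the support of $\widehat A$.

(a) The Fourier transform is an equivalence. It commutes with pullback along $B'\to B$ and with external products.

(b) For a linear map $q:E\to E'$ we have $\widehat{q_!A}\simeq q^{\vee*}\widehat A$. In particular, $\pi_!A\simeq z^{\vee*}\widehat A$. By inversion and adjunction, $\widehat{q_*A}$ is a twist and shift of $q^{\vee!}\widehat A$. Hence $\sigma(q_*A)\subseteq(q^\vee)^{-1}\sigma(A)$.

(c) For a subbundle $E'\subseteq E$ of rank $e'$, the transform of $\La_{E'}$ is $\La_{E'^\perp}\tw{-e'}$.

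We call $A,N\in D(E)$ \emph{disjoint} if $\sigma(A)\cap\sigma(N)$ lies in the zero section.
\end{Emp}

\begin{Lem}\label{L:factor}
If $A$ and $N$ are disjoint, then every morphism $b:A\to N$ is the composition of the unit $A\to\pi^!\pi_!A$ with a unique morphism $\bar b:\pi^!\pi_!A\to N$.
\end{Lem}

\begin{proof}
By \ref{E:fourier}(a),(b), the transform of the unit is the restriction map $\widehat A\to z^\vee_*z^{\vee*}\widehat A$. Its fiber is $j_!j^*\widehat A$, where $j$ is the inclusion of the complement of the zero section. We have
\[
R\Hom(j_!j^*\widehat A,\widehat N)=R\Hom(j^*\widehat A,j^*\widehat N)=0,
\]
because $j^*\widehat A$ and $j^*\widehat N$ are supported on disjoint closed subsets.
\end{proof}

\begin{Emp}\label{E:tau}
{\bf Construction.}
Let $z_*\La_B\overset{a}{\to}A\overset{b}{\to}N$ be morphisms with $A$ and $N$ disjoint. We define $\tau(a,b)\in H^0(E,N\tw{-e})$ to be the composition
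\[
\La_E\tw{e}=\pi^!\pi_!z_*\La_B\xrightarrow{\pi^!\pi_!(a)}\pi^!\pi_!A\overset{\bar b}{\longrightarrow}N.
\]

(a) The unit of $z_*\La_B$ is the class $\theta_B$ of the zero section. Hence $b\circ a=\tau(a,b)\circ\theta_B$.

(b) Let $z_*\La_B\overset{a'}{\to}A'\overset{b'}{\to}N'$ be a second such diagram. Let $\alpha:A\to A'$ and $\gamma:N\to N'$ satisfy $a'=\alpha a$ and $\gamma b=b'\alpha$. If $A$ and $N'$ are disjoint as well, then
\[
\gamma\circ\tau(a,b)=\tau(a',b').
\]
Indeed, the uniqueness in Lemma~\ref{L:factor} gives $\gamma\circ\bar b=\bar b'\circ\pi^!\pi_!(\alpha)$.

(c) The element $\tau(a,b)$ commutes with pullback along any $B'\to B$. Indeed, pullback preserves disjointness, and it commutes with $\pi_!$, with $\pi^!=\pi^*\tw{e}$ and with the unit.

(d) If $A=\La_E\tw{e}$ and $a=\lambda\theta_B$ with $\lambda\in\La$, then $\tau(a,b)=\lambda b$. This follows from the triangle identities for the adjunction $(\pi_!,\pi^!)$.
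\end{Emp}

\begin{Emp}\label{E:linear}
{\bf Linear data.}
A \emph{linear datum} over a smooth scheme $T$ is an intersection datum $\La_{V_1}\overset{a}{\to}\HH\overset{b}{\to}\La_{V_2}\tw{e}$ in which $V_1$ and $V_2$ are subbundles of a vector bundle $V$ over $T$. We call it \emph{admissible} if $\sigma(\HH)\cap V_1^\perp\cap V_2^\perp$ lies in the zero section.

Let $q:V\to E:=V/V_1$ be the projection. Then $E^\vee=V_1^\perp$ and $q_*\La_{V_1}=z_*\La_T$. By \ref{E:fourier}(b),(c),
\begin{equation}\label{Eq:linsupp}
\sigma(q_*\HH)\subseteq\sigma(\HH)\cap V_1^\perp,\qquad
\sigma(q_*\La_{V_2})\subseteq V_1^\perp\cap V_2^\perp.
\end{equation}
So an admissible datum defines an element
\[
\tl(a,b):=\tau(q_*a,q_*b)\in H^0(E,q_*\La_{V_2})=H^0(V_2,\La)=H^0(T,\La),
\]
that is, a locally constant function on $T$.
\end{Emp}

\begin{Lem}\label{L:linear}
(a) The value of $\tl(a,b)$ at $t\in T$ equals $\tl(a_t,b_t)$, where $(a_t,b_t)$ is the restriction of the datum to the fiber at $t$.

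(b) Let $\La_{V_1}\overset{a}{\to}\HH\overset{\alpha}{\to}\HH'\overset{b}{\to}\La_{V_2}\tw{e}$ be morphisms such that $(a,b\alpha)$ and $(\alpha a,b)$ are admissible. Then $\tl(a,b\alpha)=\tl(\alpha a,b)$.

(c) We have $\tl(\lambda\theta_{V_1},\rho_{V_2})=\lambda$ for every $\lambda\in\La$.
\end{Lem}

\begin{proof}
(a) Restrict to $t$ using \ref{E:tau}(c). Then apply \ref{E:tau}(b) to the base change morphisms $(q_*\G)|_{E_t}\to q_{t*}(\G|_{V_t})$, where $\G$ runs over the three terms of the datum. All the required pairs are disjoint by \eqref{Eq:linsupp}. On the first term this morphism is the identity. On the last term it induces the restriction $H^0(V_2,\La)\to H^0(V_{2,t},\La)$.

(b) is a case of \ref{E:tau}(b). Part (c) follows from \ref{E:tau}(d), since $q_*\theta_{V_1}$ is the class of the zero section of $E$.
\end{proof}

\section{The case of a linear correspondence}

\begin{Emp}\label{E:mon}
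{\bf Monodromic complexes} (see \cite[\S\S3, 5, 6]{Ve}).
A complex on a vector bundle is \emph{monodromic} if its cohomology sheaves are locally constant and tame on every $\Gm$-orbit.

(a) Monodromic complexes are stable under duality and under pullback by linear maps, hence also under $!$-pullback by linear maps.

(b) If $\G$ is monodromic, then the restriction $\pi_*\G\to z^*\G$ is an isomorphism. So, on a vector space $W$, a morphism from a constant complex to $\G$ is the same as a morphism between the stalks at $0$. In particular, for $P:=\G_0$ there is a unique morphism $\iota:P_W\to\G$ from the constant complex whose stalk at $0$ is the identity.

(c) For $m\geq1$, define $\mu_m:W\times\Aone\to W$ by $\mu_m(w,t)=t^mw$, and let $\pr$ be the projection. If $\G$ is monodromic, then for some $m$ the complexes $\mu_m^*\G$ and $\pr^*\G$ are isomorphic over $W\times\Gm$ (see \cite[Prop.~5.1]{Ve}).
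\end{Emp}

The case $P=0$ of the next lemma appears in \cite[3.2]{Va2}.

\begin{Lem}\label{L:homotopy}
Let $\G\in D(W)$ be monodromic. For some $m\geq 1$ there is a morphism $v:\mu_m^*\G\to\pr^*\G$ on $W\times\Aone$ whose fibers at $t=1$ and $t=0$ are $v_1=\Id$ and $v_0=\iota$.
\end{Lem}

\begin{proof}
Choose an isomorphism $v'$ over $W\times\Gm$ as in \ref{E:mon}(c), normalized so that $v'_1=\Id$. The composition $v'\circ\mu_m^*\iota$ lies in
\[
\Hom(P_{W\times\Gm},\pr^*\G)=\Hom(P,P\otimes R\Gamma(\Gm,\La)).
\]
The point $1$ gives a splitting $R\Gamma(\Gm,\La)=\La\oplus\La(-1)[-1]$, and the first component of our element is $\Id_P$. Pullback by $t\mapsto t^{|\La|}$ kills the second component. Hence, after replacing $m$ by $m|\La|$, we have $v'\circ\mu_m^*\iota=\pr^*\iota$ over $W\times\Gm$.

Let $Q$ be a cone of $\iota$. Since $Q_0=0$, the complex $\mu_m^*Q$ vanishes at $t=0$. Therefore the two outer terms of the exact sequence
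\begin{multline*}
\Hom(\mu_m^*Q,\pr^*\G)\to\Hom(\mu_m^*\G,\pr^*\G)\\
\to\Hom(P_{W\times\Aone},\pr^*\G)\to\Hom(\mu_m^*Q,\pr^*\G[1])
\end{multline*}
do not change on restriction to $W\times\Gm$. Looking at the last term, we find $v$ with $v\circ\mu_m^*\iota=\pr^*\iota$. Correcting $v$ by an element of the first term, we can assume that $v$ extends $v'$. Then $v_1=\Id$. Finally, $v_0=\iota$, because $\mu_m^*\iota$ is the identity at $t=0$.
\end{proof}

\begin{Prop}\label{P:linear}
Let $l,r:U\to W$ be linear maps of vector spaces, let $\G\in D(W)$ be monodromic, and let $u:l^*\G\to r^\natural\G$ be a morphism. Assume that

(i) $\sigma(\G)$ lies in a closed cone $\Sigma\subseteq W^\vee$ such that
\[
\Sigma\cap\ker(r^\vee-l^\vee)=\Sigma\cap\ker(r^\vee)=\{0\};
\]

(ii) the stalk of $u$ at $0$ equals $(\pur_r)_0\circ\phi$, where $\phi$ is an endomorphism of $P=\G_0$.

Then the datum $(a,b)$ attached to $((l,r),\G,u)$ is an admissible linear datum, and $\tl(a,b)=\Tr(\phi)$.
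\end{Prop}

\begin{proof}
We have $V=U\times W\times W$ and $\HH=\La_U\boxtimes\DD\G\boxtimes\G\tw{n}$, where $n=\dim W$. The subspace $V_1$ is the graph of $(l,r)$.

{\bf Step 1. Rotating the diagonal.}
Choose $m$ and $v$ as in Lemma~\ref{L:homotopy}. For $t\in\Aone$, set
\[
V_2(t):=U\times\{(w,t^mw)\,|\,w\in W\}.
\]
These subspaces form a subbundle $\mathcal{V}_2\simeq U\times W\times\Aone$ of $V\times\Aone$. The restriction of $\HH\boxtimes\La_{\Aone}$ to $\mathcal{V}_2$ is the pullback of $\pr^*\DD\G\otimes\mu_m^*\G\tw{n}$. Applying $v$ and then the evaluation, we get a morphism $\HH\boxtimes\La_{\Aone}\to\La_{\mathcal{V}_2}\tw{2n}$. Together with the pullback of $a$, it forms a linear datum over $\Aone$. Its fibers are of the form $(a,b_t)$, and $b_1=b$.

{\bf Step 2. Admissibility.}
We have
\begin{equation}\label{Eq:perp}
V_1^\perp\cap V_2(t)^\perp=\{(0,-t^m\xi,\xi)\,|\,r^\vee\xi=t^ml^\vee\xi\}.
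\end{equation}
If such a covector lies in $\sigma(\HH)$, then $\xi\in\Sigma$, by \ref{E:fourier}(a). Let $T\subseteq\Aone$ be the set of $t$ such that $\Sigma\cap\ker(r^\vee-t^ml^\vee)=\{0\}$. Then our datum is admissible over $T$.

The set $T$ is open, because the projectivization of $\Sigma$ is proper. Hence $T$ is connected. It contains $0$ and $1$ by (i). So Lemma~\ref{L:linear}(a) gives
\[
\tl(a,b)=\tl(a,b_0).
\]

{\bf Step 3. The fiber at $t=0$.}
Set $w:=\pur_r\circ\phi:P_U\to r^\natural P_W$. We claim that
\begin{equation}\label{Eq:iota}
u\circ l^*\iota=r^\natural\iota\circ w.
\end{equation}
Both sides are morphisms from the constant complex $P_U$ to the monodromic complex $r^\natural\G$. By (ii) and the functoriality of $\pur_r$, they have the same stalk at $0$. So the claim follows from \ref{E:mon}(b).

Consider the complexes
\[
\HH':=\La_U\boxtimes\DD P_W\boxtimes\G\tw{n},\qquad
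\HH'':=\La_U\boxtimes\DD P_W\boxtimes P_W\tw{n},
\]
and the morphisms $\HH\overset{\alpha}{\to}\HH'\overset{\alpha'}{\leftarrow}\HH''$ induced by $\DD\iota$ and by $\iota$. By \eqref{Eq:perp}, any datum for $(V_1,V_2(0))$ with middle term $\HH'$ or $\HH''$ is admissible.

Define $b':\HH'\to\La_{V_2(0)}\tw{2n}$ by restricting to $V_2(0)=U\times W\times\{0\}$ and applying the evaluation $\DD P_W\otimes P_W\to K_W$. Since $v_0=\iota$, we have $b_0=b'\alpha$. Let $a'':\La_{V_1}\to\HH''$ be the morphism corresponding to $w$. By \eqref{Eq:iota} and the functoriality of \eqref{Eq:hom}, we have $\alpha a=\alpha'a''$. Hence Lemma~\ref{L:linear}(b) gives
\[
\tl(a,b_0)=\tl(\alpha a,b')=\tl(a'',b'\alpha').
\]

Finally, $\HH''$ is the constant complex $P^\vee\otimes P\otimes\La_V\tw{2n}$. Under this identification $a''=\phi\otimes\theta_{V_1}$, while $b'\alpha'$ is the trace $P^\vee\otimes P\to\La$ followed by $\rho_{V_2(0)}$. By Lemma~\ref{L:linear}(b),(c), we get $\tl(a'',b'\alpha')=\Tr(\phi)$.
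\end{proof}

\section{Main result}

\begin{Def}\label{D:nonchar}
Let $c:C\to X\times X$ be a correspondence, and let $\F\in D(X)$.

(a) A \emph{fixed covector} of $c$ is a pair $(y,\xi)$ with $y\in\Fix(c)$ and $\xi\in T^*_{c_r(y)}X$ such that $(d_yc_l)^\vee\xi=(d_yc_r)^\vee\xi$. Fixed covectors form a closed conical subset $\Phi(c)$ of $\Fix(c)\times_XT^*X$.

(b) Let $\Phi(c,\F)\subseteq\Phi(c)$ be the closed subset where $\xi\in SS(\F)$ or $\xi=0$. We say that the intersection of $c$ with the diagonal is \emph{non-characteristic} for $\F$ if $\Phi(c,\F)$ is the zero section.
\end{Def}

\begin{Thm}\label{T:main}
Assume that the intersection of $c$ with the diagonal is non-characteristic for $\F$. Then for every $c$-morphism $u$ there is a locally constant function $\tau_u:\Fix(c)\to\La$ with the following properties.

(a) We have $\TR_c(u)=\tau_u\cdot[C\cdot\Dt]$ in $H_{2d}(\Fix(c))$.

(b) We have $\tau_u(y)=\Tr(u_y)$ for every $y\in\Fix(c)$ at which $c_r$ is non-characteristic for $\F$.
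\end{Thm}

Taking $c=(f,\Id_X)$, we get the result stated in the introduction.

\begin{Cor}\label{C:main}
Let $f$ be an endomorphism of a smooth scheme $X$, let $u:f^*\F\to\F$ be a morphism, and let $\beta$ be a connected component of $\Fix(f)$. Assume that for every $x\in\beta$ the map $(d_xf)^\vee$ fixes no non-zero element of $SS(\F)_x$. Then $\Tr(u_x)$ does not depend on $x\in\beta$. If $\beta$ is proper, then
\[
LT_\beta(u)=\Tr(u_x)\cdot(\Gamma_f\cdot\Dt)_\beta.
\]
In particular, for an isolated fixed point we have $LT_x(u)=\Tr(u_x)\cdot\dim_k\mathcal{O}_{\Fix(f),x}$.
\end{Cor}

\begin{Emp}\label{E:rem}
{\bf Remarks.}
(a) The points $y$ over which $\Phi(c,\F)$ is zero form an open subset of $\Fix(c)$. So for arbitrary $c$ and $\F$, the theorem applies to this subset after shrinking $C$.

(b) Neither condition can be omitted. Take $X=C=\Aone$ with coordinate $s$, and let $m\geq2$. For $f(s)=s+s^m$, the skyscraper sheaf at $0$ has true and naive local terms equal to $1$, while the multiplicity is $m$.

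For $c(s)=(s,s^m)$ the intersection at $0$ is transversal, but $c_r$ is ramified. With $u=\pur_{c_r}$, the constant sheaf has local term $1$ and the skyscraper has local term $m$. So the extension by zero of $\La_{\Gm}$ has local term $1-m$, although its stalk vanishes.

(c) Trace classes and naive local terms commute with change of coefficients, and $\psi$ exists after a faithfully flat extension of $\La$. Hence the formulas relating them hold without the assumption on $\psi$. By passing to the limit, they also hold over the ring of integers of a finite extension of $\mathbb{Q}_\ell$, where $SS(\F)$ means the singular support of the reduction of $\F$.
\end{Emp}

With no assumption on $\F$ we have the following localization theorem.

\begin{Thm}\label{T:loc}
Let $c$ be a correspondence, let $\F\in D(X)$, and let $u$ be a $c$-morphism.

(a) There is a complex $\mathcal{M}_c$ on $\Phi(c)$, depending only on $c$, with $H^0(\Phi(c),\mathcal{M}_c)=H_{2d}(\Fix(c))$. The class $\TR_c(u)$ has a canonical lift
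\[
\mu\TR_c(u)\in H^0_{\Phi(c,\F)}(\Phi(c),\mathcal{M}_c).
\]

(b) Assume that the scheme $Z=\Fix(c)$ is smooth and connected of dimension $s$. Then $\Phi(c)$ is a vector bundle over $Z$, the class $\mu\TR_c(u)$ lies in $H_{2s}(\Phi(c,\F))$, and its intersection $0^!\mu\TR_c(u)$ with the zero section is $\TR_c(u)$.

(c) Assume moreover that $\dim\Phi(c,\F)=s$, and that $c_r$ is non-characteristic for $\F$ at a general point $y\in Z$. Let $\Sigma_i$ be the $s$-dimensional irreducible components of $\Phi(c,\F)$ other than the zero section, and let $m_i\in\La$ be their coefficients in $\mu\TR_c(u)$. Then
\[
\TR_c(u)=\Tr(u_y)\cdot[C\cdot\Dt]+\sum_i m_i\cdot 0^![\Sigma_i].
\]
In particular, the sum is empty if the non-zero fixed covectors in $SS(\F)$ form a set of dimension less than $s$.
\end{Thm}

\section{Applications}

The Deligne--Lusztig formula, as generalized in \cite[Thm.~5.9]{Va2}, disposes of the semisimple part of an automorphism. It says nothing about automorphisms of order $p$. The next result puts no condition on the order.

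\begin{Cor}
Let $f$ be an endomorphism of a smooth proper scheme $X$ which fixes no non-zero covector of $SS(\F)$. Then for every $u:f^*\F\to\F$ and any choice of points $x_\beta\in\beta$, we have
\[
\Tr(R\Gamma(u))=\sum_{\beta\in\pi_0(\Fix(f))}\Tr(u_{x_\beta})\cdot(\Gamma_f\cdot\Dt)_\beta.
\]
\end{Cor}

\begin{proof}
Combine Corollary~\ref{C:main} with the Lefschetz--Verdier formula.
\end{proof}

The next statement applies to the twist of a correspondence by any positive power of Frobenius. It should be compared with Fujiwara's theorem \cite{Fu,Va1}, where $c_r$ is quasi-finite and the power is large. For constant coefficients, compare \cite{Ol}.

\begin{Cor}
Assume that $dc_l=0$, and that $c_r$ is non-characteristic for $\F$ at every point of $\Fix(c)$. Then for every $c$-morphism $u$ the function $y\mapsto\Tr(u_y)$ is locally constant, and $\TR_c(u)$ is its product with $[C\cdot\Dt]$. If $c_r$ is smooth, this holds for every $\F$.
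\end{Cor}

\begin{proof}
The fixed covectors at $y$ form the kernel of $(d_yc_r)^\vee$. So Theorem~\ref{T:main} applies.
\end{proof}

\begin{Emp}
{\bf Equivariant sheaves.}
Let a smooth algebraic group $G$ act on $X$, and let $\F$ be $G$-equivariant. Take $C=G\times X$ and $c(g,x)=(gx,x)$, and let $u$ be the equivariance isomorphism. Then $\Fix(c)$ is the inertia scheme $I=\{(g,x)\,|\,gx=x\}$, and $\TR_c(u)$ lies in $H_{2\dim G}(I)$. Classes of this kind are used in \cite{HKW}.

The map $c_r$ is smooth, and every fixed covector at $(g,x)$ is fixed by $g$. Consider the open subset of $I$ where $g$ fixes no non-zero element of $SS(\F)_x$. By Theorem~\ref{T:main}, the character $(g,x)\mapsto\Tr(u_{(g,x)})$ is locally constant on this subset, and $\TR_c(u)$ is there its product with $[C\cdot\Dt]$. The element $g$ need not be semisimple, and its fixed points need not be isolated.
\end{Emp}

The following consequence makes no mention of sheaves. The fiber in it may be singular and of excess dimension.

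\begin{Cor}
Let $g:Y\to X$ be a proper morphism of smooth schemes, and let $h$ and $f$ be endomorphisms of $Y$ and $X$ with $gh=fg$. Let $x$ be an isolated fixed point of $f$ of multiplicity $m$. Assume that
\[
\operatorname{Im}(d_xf-\Id)+\operatorname{Im}(d_yg)=T_xX\quad\text{for all }y\in g^{-1}(x).
\]
Then
\[
\sum_\beta(\Gamma_h\cdot\Dt)_\beta=m\cdot\Tr\bigl(h^*,R\Gamma(g^{-1}(x),\mathbb{Q}_\ell)\bigr),
\]
where $\beta$ runs over the connected components of $\Fix(h)$ lying over $x$.
\end{Cor}

\begin{proof}
Take $\La=\mathbb{Z}/\ell^i$ and $\F=g_*\La_Y$, and let $u$ be induced by $h$. Trace maps commute with proper push-forward \cite[Prop.~1.2.5]{Va1}. So the image of the left hand side in $\La$ is $LT_x(u)$.

By \ref{E:ss}(a), a fixed covector in $SS(\F)_x$ annihilates both images for some $y$, hence is zero. Now apply Corollary~\ref{C:main} and proper base change, and let $i$ grow.
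\end{proof}

\begin{Cor}\label{C:defect}
Let $f$ be an endomorphism of a smooth scheme $X$, and let $\beta$ be a proper connected component of $\Fix(f)$. Let $\varphi:\F'\to\F$ be a morphism compatible with $u':f^*\F'\to\F'$ and $u:f^*\F\to\F$. Assume that over $\beta$ the singular support of the cone of $\varphi$ contains no non-zero fixed covector. Then for every $x\in\beta$,
\[
LT_\beta(u)-\Tr(u_x)\cdot(\Gamma_f\cdot\Dt)_\beta=LT_\beta(u')-\Tr(u'_x)\cdot(\Gamma_f\cdot\Dt)_\beta.
\]
\end{Cor}

\begin{proof}
View $\F$ as a filtered complex whose graded pieces are $\F'$ and the cone $\F''$. The pair $(u',u)$ lifts to a filtered morphism, which induces $u'':f^*\F''\to\F''$. True and naive local terms are additive for filtered morphisms (see \cite[4.13]{Il} and \cite[\S5]{Va1}). It remains to apply Corollary~\ref{C:main} to $u''$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}

\begin{Emp}\label{E:sp}
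{\bf Specialization} (see \cite[\S8]{Ve} and \cite[1.3, 1.4]{Va1}).
Let $i:Y\hookrightarrow M$ be a closed embedding of smooth schemes, and let $z$ be the zero section of the normal bundle $N_YM$. Nearby cycles on the deformation to the normal bundle define a functor $sp_Y:D(M)\to D(N_YM)$.

(a) The complex $sp_Y(\G)$ is monodromic, and $z^*sp_Y(\G)=i^*\G$. On complexes supported on $Y$, the functor $sp_Y$ is the identity.

(b) A morphism of pairs $g:(M',Y')\to(M,Y)$ induces a map $Ng$ of normal bundles and base change morphisms
\[
BC^*:(Ng)^*sp_Y\to sp_{Y'}g^*,\qquad BC^!:sp_{Y'}g^\natural\to(Ng)^\natural sp_Y.
\]
Under the identifications of (a), the restriction of $BC^*$ to the zero section is the identity. Specialization commutes with smooth pullback and with push-forward along closed embeddings.

(c) The deformation spaces are smooth over $\Aone$, so their relative fundamental classes restrict to those of the fibers. It follows that $sp_Y(\La_M)=\La_{N_YM}$, that $sp_Y(\theta_Y)$ is the class of the zero section, and that
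\[
\pur_{Ng}=BC^!\circ sp_{Y'}(\pur_g)\circ BC^*.
\]

(d) Nearby cycles commute with external products and duality, by theorems of Gabber. More precisely, they define a symmetric monoidal functor on cohomological correspondences (see \cite[\S3]{LZ}).

(e) The map $sp_Y:\Hom(\La_Y,\G)\to\Hom(z_*\La_Y,sp_Y(\G))$ is bijective. Indeed, apply (a) to $\DD\G$ and dualize using (d). We get that $sp_Y(i_*i^!\G)\to sp_Y(\G)$ becomes an isomorphism after applying $z^!$.
\end{Emp}

The link with singular support is the following result of Saito, Xiong and Yang.

\begin{Thm}[{\cite[Thm.~1.0.2]{SXY}}]\label{T:SXY}
For a closed embedding $Y\hookrightarrow M$ of smooth schemes and every $\G\in D(M)$, we have $\sigma(sp_Y(\G))\subseteq SS(\G)\cap T^*_YM$.
\end{Thm}

\begin{Emp}\label{E:setup}
{\bf Set up.}
Let $(M,Y_1,Y_2,\HH,a,b)$ be the datum attached to $(c,\F,u)$ in \ref{E:datum}(b). Set $Z:=\Fix(c)$ and $E:=N_{Y_1}M$. Applying $sp:=sp_{Y_1}$, we get morphisms
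\begin{equation}\label{Eq:triple}
z_*\La_{Y_1}\xrightarrow{sp(a)}A\xrightarrow{sp(b)}N
\end{equation}
on $E$, where $A:=sp(\HH)$ and $N:=sp(\La_{Y_2})\tw{e}$.

The map $(y,\xi)\mapsto(0,-\xi,\xi)$ identifies $\Phi(c)$ with $T^*_{Y_1}M\cap T^*_{Y_2}M\subseteq E^\vee$. By \ref{E:ss}(a),(b), the last component of any covector in $SS(\HH)$ lies in $SS(\F)$. Together with Theorem~\ref{T:SXY}, this gives
\begin{equation}\label{Eq:supp}
\sigma(A)\subseteq SS(\HH),\qquad\sigma(N)\subseteq\Phi(c),\qquad SS(\HH)\cap\Phi(c)\subseteq\Phi(c,\F).
\end{equation}
\end{Emp}

\begin{Emp}\label{E:pfa}
{\bf Proof of Theorem \ref{T:main}(a).}
By \eqref{Eq:supp} and our assumption, $A$ and $N$ are disjoint. So \ref{E:tau} and \ref{E:mon}(b) give an element
\[
\tau_u:=\tau(sp(a),sp(b))\in H^0(E,sp(\La_{Y_2}))=H^0(Y_1,\La_{Y_2}|_{Y_1})=H^0(Z,\La).
\]
By \ref{E:tau}(c), this function is compatible with shrinking $C$. We can therefore assume that $Z$ is connected, so that $\tau_u$ is a constant $\lambda$.

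The morphism $sp(\rho_{Y_2}):\La_E\tw{e}\to N$ corresponds to the function $1$. Hence $\tau(sp(a),sp(b))=\lambda\cdot sp(\rho_{Y_2})$. By \ref{E:tau}(a) and \ref{E:sp}(c),
\[
sp(b\circ a)=\lambda\cdot sp(\rho_{Y_2})\circ sp(\theta_{Y_1}).
\]
By \ref{E:sp}(e), we conclude that $b\circ a=\lambda\cdot\rho_{Y_2}\circ\theta_{Y_1}$. By \ref{E:datum}(c), this is the required equality. \qed
\end{Emp}

\begin{Emp}
{\bf Proof of Theorem \ref{T:main}(b).}
Set $x:=c_r(y)$, $U:=T_yC$ and $W:=T_xX$, and let $l,r:U\to W$ be the differentials of $c_l$ and $c_r$. We view $y$ as a point of $M$, and set $V:=T_yM=U\times W\times W$ and $V_i:=T_yY_i$. Specializing at the point $y$, we get a linear datum
\[
\La_{V_1}\xrightarrow{sp_y(a)}sp_y(\HH)\xrightarrow{sp_y(b)}\La_{V_2}\tw{e}.
\]
It is admissible by \eqref{Eq:supp}, since $\sigma(sp_y(\HH))\subseteq SS(\HH)_y$ and $V_1^\perp\cap V_2^\perp$ is the fiber of $\Phi(c)$ at $y$.

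{\bf Step 1.} We have $\tau_u(y)=\tl(sp_y(a),sp_y(b))$.

\begin{proof}
The identity of $M$ is a morphism of pairs $(M,y)\to(M,Y_1)$. It induces the projection $q:V\to V/V_1=E_y$. By adjunction, $BC^*$ gives a morphism of functors
\[
\kappa:sp_{Y_1}(-)|_{E_y}\to q_*sp_y(-).
\]
Thus $\kappa$ maps the restriction of \eqref{Eq:triple} to $E_y$ into the diagram
\[
q_*\La_{V_1}\to q_*sp_y(\HH)\to q_*\La_{V_2}\tw{e}.
\]
By \ref{E:sp}(b), it is the identity on the first terms. For the same reason, the map
\[
H^0(E_y,sp_{Y_1}(\La_{Y_2})|_{E_y})\to H^0(V_2,\La)
\]
induced on the last terms preserves the value of a section at the origin.

By \eqref{Eq:linsupp} and \eqref{Eq:supp}, both middle terms have $\sigma$ contained in $SS(\HH)_y$, and both last terms have $\sigma$ contained in $V_1^\perp\cap V_2^\perp$. So each middle term is disjoint from each last term. The assertion now follows from \ref{E:tau}(b),(c).
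\end{proof}

{\bf Step 2.} Set $\G:=sp_x(\F)$ and
\[
\bar u:=BC^!\circ sp_y(u)\circ BC^*:l^*\G\to r^\natural\G.
\]
Then $(sp_y(a),sp_y(b))$ is isomorphic to the datum attached to $((l,r),\G,\bar u)$.

\begin{proof}
The deformation space of $(M,y)$ is the fiber product over $\Aone$ of those of $(C,y)$, $(X,x)$ and $(X,x)$. The correspondence $c$ extends to these spaces, with special fiber $(l,r)$. By \ref{E:sp}(b),(d), we have
\[
sp_y(\HH)\simeq\La_U\boxtimes\DD\G\boxtimes\G\tw{n}.
\]
In the category of cohomological correspondences, $(X,\DD\F)$ is dual to $(X,\F)$ with evaluation $\ev$, and \eqref{Eq:hom} sends a morphism to its mate under this duality. The symmetric monoidal functor of \ref{E:sp}(d) sends $u$ to $\bar u$, and it preserves evaluations and mates. Hence $sp_y(b)$ is induced by the evaluation of $\G$, and $sp_y(a)$ corresponds to $\bar u$.
\end{proof}

{\bf Step 3.} The stalk of $\bar u$ at $0$ equals $(\pur_r)_0\circ u_y$, where we identify $\G_0$ with $\F_x$.

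\begin{proof}
Shrinking $C$, we write $u=\pur_{c_r}\circ u^\flat$ as in \ref{E:naive}. Set $\gamma:=BC^!\circ sp_y(\pur_{c_r})$. Then $\bar u=\gamma\circ sp_y(u^\flat)\circ BC^*$, while $\pur_r=\gamma\circ BC^*$ by \ref{E:sp}(c). By \ref{E:sp}(a),(b), the stalks at $0$ of both morphisms $BC^*$ are the identity of $\F_x$, and the stalk of $sp_y(u^\flat)$ is $u_y$.
\end{proof}

{\bf Step 4. Conclusion.}
We apply Proposition~\ref{P:linear} to $\bar u$, with $\Sigma:=SS(\F)_x\cup\{0\}$ and $\phi:=u_y$. The complex $\G$ is monodromic, and $\sigma(\G)\subseteq\Sigma$ by Theorem~\ref{T:SXY}. The two equalities in (i) say that the intersection and the map $c_r$ are non-characteristic at $y$. Assumption (ii) is Step 3. Together with Steps 1 and 2, this gives $\tau_u(y)=\Tr(u_y)$. \qed
\end{Emp}

\section{Proof of Theorem \ref{T:loc}}

We keep the notation of \ref{E:setup}, where no assumption on $\F$ was made.

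\begin{Emp}
{\bf Proof of (a).}
Set $\mathcal{M}_c:=\widehat N$. It depends only on $c$, and it is supported on $\Phi(c)$ by \eqref{Eq:supp}. The transform of $z_*\La_{Y_1}$ is $\La_{E^\vee}$. So \ref{E:sp}(e) and \ref{E:datum}(c) give
\[
H^0(\Phi(c),\mathcal{M}_c)=\Hom(z_*\La_{Y_1},N)=H_{2d}(Z).
\]
The transform of $sp(a)$ is an element of $H^0(E^\vee,\widehat A)=H^0_{\sigma(A)}(E^\vee,\widehat A)$. The transform of $sp(b)$ sends it to a class of $\mathcal{M}_c$ with support in $\sigma(A)\cap\Phi(c)\subseteq\Phi(c,\F)$. We define $\mu\TR_c(u)$ to be this class. It lifts $b\circ a=\TR_c(u)$. \qed
\end{Emp}

\begin{Emp}
{\bf Proof of (b).}
Set $\epsilon:=s-d$. The normal bundle $E':=N_ZY_2$ is a subbundle of $E|_Z$ of rank $e-\epsilon$, and its annihilator is $\Phi(c)$. By \ref{E:sp}(b),(c), we have $N=\La_{E'}\tw{e}$. So $\mathcal{M}_c=\La_{\Phi(c)}\tw{\epsilon}$ by \ref{E:fourier}(c). Since $\Phi(c)$ is smooth of dimension $s+\epsilon$, the group containing $\mu\TR_c(u)$ is $H_{2s}(\Phi(c,\F))$.

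It remains to check that the identification in (a) is the restriction to the zero section, followed by Poincar\'e duality on $Z$. The Poincar\'e dual of $\eta\in H^0(Z,\La\tw{\epsilon})$ is the composition
\[
\La_{Y_1}\to\La_Z\overset{\eta}{\to}\La_Z\tw{\epsilon}\overset{\theta_Z}{\longrightarrow}\La_{Y_2}\tw{e}.
\]
Specialization turns $\theta_Z$ into the class of the zero section of $E'$, and $\pi_!$ turns that class into the identity. By \ref{E:fourier}(b), the restriction of the Fourier transform to the zero section is therefore $\eta$. \qed
\end{Emp}

\begin{Emp}
{\bf Proof of (c).}
The projectivization of $\Phi(c,\F)$ has dimension less than $s$. So the intersection is non-characteristic over a dense open subset $Z^\circ\subseteq Z$, which is connected. By Theorem~\ref{T:main}(b), the function $\tau_u$ on $Z^\circ$ is the constant $\lambda:=\Tr(u_y)$, where $y$ is general.

The transform of $sp(\rho_{Y_2}):\La_E\tw{e}\to N$ is a morphism $z^\vee_*\La\to\mathcal{M}_c$. It defines a class $\mu_0$ which is supported on the zero section and lifts $[C\cdot\Dt]$.

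Over $Z^\circ$, the transform of $sp(b)$ factors through $z^\vee_*z^{\vee*}\widehat A$ by Lemma~\ref{L:factor}. Hence $\mu\TR_c(u)$ is there the transform of $\tau(sp(a),sp(b))$, which equals $\lambda\mu_0$ by \ref{E:pfa}.

The group $H_{2s}(\Phi(c,\F))$ is free on the $s$-dimensional irreducible components. We have just seen that the zero section has coefficient $0$ in $\mu\TR_c(u)-\lambda\mu_0$. Therefore
\[
\mu\TR_c(u)=\lambda\mu_0+\sum_im_i[\Sigma_i],
\]
and it remains to apply $0^!$. \qed
\end{Emp}

\end{document}
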